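\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\m}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\sot}{\,\mbox{\tiny $\sigma$-sot}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}

\begin{document}

\title{A variational proof of the Schur-Horn theorem in II$_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Argerami and Massey that
\[
\overline{E_\cA(\U_\m(b))}^{\sot}=\{a\in\cA^{sa}:\ a\prec b\},\qquad b\in\m^{sa},
\]
for a diffuse abelian von Neumann subalgebra $\cA$ of a II$_1$ factor $\m$.
The proof minimizes $\|a-E_\cA(ubu^*)\|_2$ over unitaries $u$ and applies the
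second derivative test. It involves no discretization and does not assume Horn's
theorem. It applies to every abelian von Neumann subalgebra of a finite factor,
so it proves Horn's theorem at the same time.
\end{abstract}

\maketitle

\section{Introduction}

The possible diagonals of a selfadjoint matrix with given eigenvalues were
determined by I.~Schur \cite{Schur} in 1923 and A.~Horn \cite{Horn} in 1954.
Write $\cD\subset M_n(\CC)$ for the diagonal matrices, $E_\cD(x)$ for the diagonal
part of $x$, and $a\prec b$ when the eigenvalue list of $b$ majorizes that of $a$.
Their results say that, for selfadjoint $b$,
\begin{equation}\label{matrices}
\{E_\cD(ubu^*):\ u\in M_n(\CC)\text{ unitary}\}=\{a\in\cD^{sa}:\ a\prec b\}.
\end{equation}
The inclusion $\subset$ is Schur's, and the harder inclusion $\supset$ is Horn's.

Majorization was carried over to II$_1$ factors by Kamei \cite{Kamei} and Hiai
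\cite{Hiai}, and Arveson and Kadison \cite{AK} asked for the analogue of
\eqref{matrices} in that setting. Argerami and Massey \cite[Theorem 3.4]{AM}
showed that \eqref{matrices} holds for a diffuse abelian subalgebra of a II$_1$
factor once the left side is closed in the $\sigma$-strong topology. Their proof
constructs complete flags for $a$ and $b$, approximates both operators by dyadic
step functions, embeds a matrix algebra adapted to the steps, and invokes Horn's
theorem there. Bhat and Ravichandran \cite{BR} later obtained the norm closure
for masas, also by reducing to finite spectrum, and Massey and Ravichandran
\cite{MR} extended this to commuting tuples. Ravichandran \cite{Rav} gave a solution
of the Arveson-Kadison problem itself by a transfinite construction.

In this note we prove the theorem of Argerami and Massey (Theorem \ref{main})
without any of these constructions. Given $a\prec b$, we take the point $x$ of
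the unitary orbit of $b$ whose diagonal is nearest to $a$. The first derivative
test shows that the error commutes with $x$, and the second shows that the error is
zero (Lemma \ref{minimizer}). The nearest point need not exist in the factor, but it
does exist in the ultrapower. Besides the spectral theorem, the standard
properties of ultrapowers recalled in Section \ref{ultra} are our only tool.

For matrices, the least squares approach to Horn's theorem goes back to Chu
\cite{Chu}, whose study of the stationary points of the same function is the closest
precedent for Lemma \ref{minimizer}. Related computations occur in Brockett's
work on the double bracket flow \cite{Brockett} and in Kirwan's on the norm square
of a moment map \cite{Kirwan}, and \cite{AK} mentions a ``calculus'' proof of the
matrix theorem sketched by Knutson. Ultrapowers were used by Dykema, Fang, Hadwin
and Smith \cite[Theorem 2.6]{DFHS} to turn approximate solutions of the problem for
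projections, obtained from Horn's theorem, into exact ones. What we add is a form
of the second derivative argument that needs no eigenvectors and no assumption on
the spectra. It can therefore be run directly in an ultrapower, where it
\emph{produces} the approximate solutions.

\section{Preliminaries}

We let $\m$ be a finite factor, that is, a II$_1$ factor or a full matrix algebra,
with normalized trace $\tau$ and unitary group $\U_\m$. We put
$\|y\|_2=\tau(y^*y)^{1/2}$; on bounded sets this norm induces the $\sigma$-strong
topology. Subalgebras contain the identity of $\m$. The trace preserving
conditional expectation $E_\cA$ onto a von Neumann subalgebra $\cA$ is a contractive,
positive $\cA$-bimodule map, and
\[
\tau(zE_\cA(y))=\tau(zy),\qquad z\in\cA,\ y\in\m.
\]
For $y$ in the set $\m^{sa}$ of selfadjoint elements, $y_+$ is the positive part
of $y$, $1_\Delta(y)$ is its spectral projection for $\Delta\subset\RR$, and
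$\U_\m(y)=\{uyu^*:u\in\U_\m\}$. Since $y\le y_+$,
\begin{equation}\label{positive}
\tau(ey)\le\tau(y_+)\quad\text{for every projection $e\in\m$,}
\end{equation}
with equality for $e=1_{(0,\infty)}(y)$.

\subsection{Spectral scale and majorization}

The spectral scale $\lambda_a$ of $a\in\m^{sa}$ is the non-increasing,
right-continuous function on $[0,1)$ whose distribution under Lebesgue measure is
$\Delta\mapsto\tau(1_\Delta(a))$. By definition, $a\prec b$ when $\tau(a)=\tau(b)$
and $\int_0^s\lambda_a\le\int_0^s\lambda_b$ for all $s\in[0,1]$. We work with the
classical equivalent form (see \cite{Hiai}):
\begin{equation}\label{majorization}
a\prec b\iff\tau(a)=\tau(b)\ \text{ and }\
\tau((a-c)_+)\le\tau((b-c)_+)\ \text{ for all }c\in\RR.
\end{equation}
The equivalence holds because $\tau((a-c)_+)=\int_0^1(\lambda_a-c)_+$ and
$\lambda_a$ is non-increasing, so that
\[
\tau((a-c)_+)=\max_{0\le s\le1}\Big(\int_0^s\lambda_a-cs\Big),\qquad
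\int_0^s\lambda_a=\min_{c\in\RR}\big(\tau((a-c)_+)+cs\big).
\]
Following \cite{AM}, we write $\Omega_\cA(b)=\{a\in\cA^{sa}:a\prec b\}$. The next
statement is Schur's half of the theorem; compare \cite{Hiai,AK,AM}.

\begin{pro}\label{easy}
Let $\cA\subset\m$ be a von Neumann subalgebra and $b\in\m^{sa}$. Then
$\Omega_\cA(b)$ is convex and $\sigma$-weakly closed, and it contains
$\overline{E_\cA(\U_\m(b))}^{\sot}$.
\end{pro}

\begin{proof}
By \eqref{positive} and \eqref{majorization}, $\Omega_\cA(b)$ consists of those
$a\in\cA^{sa}$ with $\tau(a)=\tau(b)$ and
\[
\tau(e(a-c))\le\tau((b-c)_+)\quad\text{for all $c\in\RR$ and all projections $e\in\cA$.}
\]
These conditions define a convex set that is $\sigma$-weakly, hence
$\sigma$-strongly, closed. They hold for $a=E_\cA(ubu^*)$, since then
$\tau(e(a-c))=\tau(u^*eu\,(b-c))$ and \eqref{positive} applies.
\end{proof}

\subsection{Ultrapowers}\label{ultra}

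Fix a free ultrafilter $\omega$ on $\NN$. The ultrapower $\m^\omega$ is the algebra
of bounded sequences $(y_n)$ in $\m$, modulo those with $\lim_\omega\|y_n\|_2=0$.
We use two textbook facts \cite[Appendix A]{SS}. First, $\m^\omega$ is a finite
factor with trace $\tau((y_n))=\lim_\omega\tau(y_n)$, and it contains $\m$ as the
constant sequences. Second, the bounded sequences in a von Neumann subalgebra
$\cA\subset\m$ give a von Neumann subalgebra $\cA^\omega\subset\m^\omega$, and
$E_{\cA^\omega}((y_n))=(E_\cA(y_n))$. Clearly $\cA^\omega$ is abelian if $\cA$ is.

\section{The Schur-Horn theorem for finite factors}

We first show that the distance to a prescribed diagonal has no local minima
other than its zeros. As usual, $[k,x]=kx-xk$.

\begin{lem}\label{minimizer}
Let $\cA$ be an abelian von Neumann subalgebra of a finite factor $\m$, and let
$a\in\cA^{sa}$ and $x\in\m^{sa}$ satisfy $a\prec x$. Suppose that for every
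$k=-k^*\in\m$ the function
\[
\varphi_k(t)=\big\|a-E_\cA\big(\exp(tk)\,x\,\exp(-tk)\big)\big\|_2^2,\qquad t\in\RR,
\]
has a local minimum at $t=0$. Then $E_\cA(x)=a$.
\end{lem}

\begin{proof}
Put $h=a-E_\cA(x)\in\cA^{sa}$. The expansion
\[
\exp(tk)\,x\,\exp(-tk)=x+t[k,x]+\tfrac{t^2}{2}[k,[k,x]]+O(t^3)
\]
has selfadjoint terms, and it gives
\[
\varphi_k(t)=\|h\|_2^2-2t\,\tau(h[k,x])
+t^2\big(\|E_\cA([k,x])\|_2^2-\tau(h[k,[k,x]])\big)+O(t^3).
\]
So, for every $k=-k^*$,
\begin{equation}\label{tests}
\tau(h[k,x])=0,\qquad \tau(h[k,[k,x]])\le\|E_\cA([k,x])\|_2^2.
\end{equation}
For $k=[h,x]$ the first relation reads $0=\tau(k[x,h])=\tau(kk^*)$. Thus $h$
commutes with $x$.

Assume that $h\ne0$. As $\tau(h)=0$, the projection $e=1_{(0,\infty)}(h)\in\cA$ is
neither $0$ nor $1$, and it commutes with $x$. Let $\alpha$ be the minimum of the
spectrum of $xe$ in $e\m e$, and $\beta$ the maximum of the spectrum of $x(1-e)$ in
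$(1-e)\m(1-e)$. Put $c=(\alpha+\beta)/2$ and $y=x-c$.

\smallskip
\emph{Case 1: $\alpha\ge\beta$.} Then $ey\ge0\ge(1-e)y$, so $ey=(x-c)_+$. By
\eqref{positive} and \eqref{majorization},
\[
0<\tau(eh)=\tau(e(a-c))-\tau(ey)\le\tau((a-c)_+)-\tau((x-c)_+)\le0,
\]
which is impossible.

\smallskip
\emph{Case 2: $\alpha<\beta$.} Then the projections
\[
p=e\,1_{(-\infty,0)}(y),\qquad q=(1-e)\,1_{(0,\infty)}(y)
\]
are nonzero. They commute with $h$ and $y$, and
\begin{equation}\label{signs}
hp\ge0,\qquad yp\le0,\qquad hq\le0,\qquad yq\ge0.
\end{equation}
Since $\m$ is a factor, there is a nonzero $v\in p\m q$. Take $k=v-v^*$. The
commutator $[k,x]$ lies in $e\m(1-e)+(1-e)\m e$, and $E_\cA$ vanishes on this
space because $\cA$ is abelian and contains $e$. Hence \eqref{tests} gives
$\tau(h[k,[k,x]])\le0$.

On the other hand, $[k,[k,x]]=k^2y+yk^2-2kyk$, where $k^2=-vv^*-v^*v$ and
$kyk=-vyv^*-v^*yv$, because $v^2=vyv=0$. As $hy=yh$, we get
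\[
\tfrac12\,\tau(h[k,[k,x]])
=\tau(-hy\,vv^*)+\tau(-hy\,v^*v)+\tau(h\,vyv^*)+\tau(h\,v^*yv).
\]
By \eqref{signs} and $v=pvq$, each of the four terms is the trace of a product of
two positive operators, and so is nonnegative. The first equals
$\|(-hyp)^{1/2}v\|_2^2$. It is strictly positive, since $h$ and $y$ are both
injective on the range of $p$ and $pv=v\neq0$. This contradiction shows that $h=0$.
\end{proof}

The theorem now follows by supplying a minimizer. When $\m$ is of type II$_1$ and
$\cA$ is diffuse, it is \cite[Theorem 3.4]{AM}.

\begin{teo}\label{main}
For every abelian von Neumann subalgebra $\cA$ of a finite factor $\m$ and every
$b\in\m^{sa}$,
\[
\overline{E_\cA(\U_\m(b))}^{\sot}=\Omega_\cA(b).
\]
\end{teo}

\begin{proof}
Proposition \ref{easy} gives the inclusion $\subset$. For the other, fix
$a\in\Omega_\cA(b)$ and choose $u_n\in\U_\m$ with
\[
\|a-E_\cA(u_nbu_n^*)\|_2\longrightarrow d:=\inf_{u\in\U_\m}\|a-E_\cA(ubu^*)\|_2 .
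\]
The element $x=(u_nbu_n^*)$ is unitarily conjugate to $b$ in $\m^\omega$, so
$a\prec x$ in $\m^\omega$ by \eqref{majorization}. Moreover,
$\|a-E_{\cA^\omega}(x)\|_2=d$. Every $k=-k^*\in\m^\omega$ is represented by a
bounded sequence of elements $k_n=-k_n^*\in\m$, and then $\exp(tk)$ is represented
by the unitaries $w_n=\exp(tk_n)$. Therefore
\[
\big\|a-E_{\cA^\omega}\big(\exp(tk)\,x\,\exp(-tk)\big)\big\|_2
=\lim_\omega\|a-E_\cA(w_nu_nbu_n^*w_n^*)\|_2\ge d .
\]
Lemma \ref{minimizer}, applied to $\cA^\omega\subset\m^\omega$, yields $d=0$. So
the bounded sequence $E_\cA(u_nbu_n^*)$ converges to $a$ in $\|\cdot\|_2$, and
hence $\sigma$-strongly.
\end{proof}

\begin{cor}
In the situation of Theorem \ref{main}, $\overline{E_\cA(\U_\m(b))}^{\sot}$ is a
$\sigma$-weakly compact convex set. For $\m=M_n(\CC)$ the closure can be omitted;
in particular, \eqref{matrices} holds.
\end{cor}

\begin{proof}
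The set is bounded, and it is convex and $\sigma$-weakly closed by Theorem
\ref{main} and Proposition \ref{easy}. In $M_n(\CC)$ unitary orbits are compact.
\end{proof}

The problem of Arveson and Kadison \cite{AK} asks for more than Theorem \ref{main}:
given $a\in\Omega_\cA(b)$, one wants $x$ in the norm closure of $\U_\m(b)$ with
$E_\cA(x)=a$. By Lemma \ref{minimizer}, any local minimizer of
$\|a-E_\cA(x)\|_2$ on that closure is such an element. Our argument, however, finds
a minimizer only in $\m^\omega$. It does not reprove the exact theorem of
\cite{Rav} or the norm approximation of \cite{BR}.

\begin{thebibliography}{99}

\bibitem{AM} M. Argerami and P. Massey, \emph{A Schur-Horn theorem in II$_1$
factors}, Indiana Univ. Math. J. \textbf{56} (2007), 2051--2059;
arXiv:math/0604120.

\bibitem{AK} W. Arveson and R. V. Kadison, \emph{Diagonals of self-adjoint
operators}, Contemp. Math. \textbf{414} (2006), 247--263; arXiv:math/0508482.

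\bibitem{BR} B. V. R. Bhat and M. Ravichandran, \emph{The Schur-Horn theorem for
operators with finite spectrum}, Proc. Amer. Math. Soc. \textbf{142} (2014),
3441--3453.

\bibitem{Brockett} R. W. Brockett, \emph{Dynamical systems that sort lists,
diagonalize matrices, and solve linear programming problems}, Linear Algebra
Appl. \textbf{146} (1991), 79--91.

\bibitem{Chu} M. T. Chu, \emph{Constructing a Hermitian matrix from its diagonal
entries and eigenvalues}, SIAM J. Matrix Anal. Appl. \textbf{16} (1995), 207--217.

\bibitem{DFHS} K. J. Dykema, J. Fang, D. W. Hadwin and R. R. Smith, \emph{The
carpenter and Schur-Horn problems for masas in finite factors}, Illinois J. Math.
\textbf{56} (2012), 1313--1329; arXiv:1110.6500.

\bibitem{Hiai} F. Hiai, \emph{Majorization and stochastic maps in von Neumann
algebras}, J. Math. Anal. Appl. \textbf{127} (1987), 18--48.

\bibitem{Horn} A. Horn, \emph{Doubly stochastic matrices and the diagonal of a
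rotation matrix}, Amer. J. Math. \textbf{76} (1954), 620--630.

\bibitem{Kamei} E. Kamei, \emph{Majorization in finite factors}, Math. Japon.
\textbf{28} (1983), 495--499.

\bibitem{Kirwan} F. C. Kirwan, \emph{Cohomology of quotients in symplectic and
algebraic geometry}, Mathematical Notes 31, Princeton University Press, 1984.

\bibitem{MR} P. Massey and M. Ravichandran, \emph{Multivariable Schur-Horn
theorems}, Proc. Lond. Math. Soc. \textbf{112} (2016), 206--234; arXiv:1411.4457.

\bibitem{Rav} M. Ravichandran, \emph{The Schur-Horn theorem in von Neumann
algebras}, arXiv:1209.0909.

\bibitem{Schur} I. Schur, \emph{\"Uber eine Klasse von Mittelbildungen mit
Anwendungen auf die Determinantentheorie}, Sitzungsber. Berl. Math. Ges.
\textbf{22} (1923), 9--20.

\bibitem{SS} A. M. Sinclair and R. R. Smith, \emph{Finite von Neumann algebras and
masas}, London Math. Soc. Lecture Note Series 351, Cambridge University Press,
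2008.

\end{thebibliography}

\end{document}
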